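\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{Descalarization and Discharge of Charged Hairy AdS Black Holes by Sudden Quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Simulations by Chen, Ning, Tian, Wang and Zhang indicate that a strong quench of the scalar source removes both the hair and the electric charge of a charged hairy black hole in anti-de Sitter (AdS) spacetime. We determine the final state analytically in the same model, with full backreaction, for sources that are switched on suddenly and inject a large energy. For every nonzero scalar charge $q$ and every initial charged hairy black hole, we prove that the exterior solution exists for all time and converges to a Reissner-Nordstr\"om-AdS (RN-AdS) black hole. For a real source $j(t)$, the charge is multiplied by $\exp[-\gamma q^2\int j^2\rho^{-1}dt]$, where $\rho^3=\int_0^t(dj/dt')^2dt'$ and $\gamma=2\Gamma(2/3)^4/\Gamma(1/3)^2$, with errors that are controlled uniformly in time. The endpoint is exactly Schwarzschild-AdS if and only if $\int j^2dt=\infty$. Amplitude alone does not decide the outcome: rectangular waves of fixed duration and diverging height can leave an exponentially small charge, a fixed fraction of the charge, or all of it, depending on their rise time. Finally, we prove that complex pulses of finite duration produce exactly any RN-AdS black hole with large mass $M$ and charge $|Q|\le cM^{2/3}$, including Schwarzschild-AdS.}

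\begin{document}
\maketitle

\section{Introduction}\label{sec:In}

Mass and charge do not suffice to label the spherical black holes of Einstein-Maxwell theory with a charged scalar field in anti-de Sitter (AdS) spacetime. The Reissner-Nordstr\"om-AdS (RN-AdS) solution can be destabilized by near-horizon condensation \cite{Gubser,HHH} or by superradiance \cite{DiasMasachs}, and numerical evolution shows that it then grows scalar hair \cite{BGL}. Growing modes and hairy solutions have also been constructed rigorously \cite{Zheng1,Zheng2}.

The reverse process, descalarization, has been observed in other theories in mergers \cite{Silva} and under accretion \cite{Zhang}. Chen, Ning, Tian, Wang and Zhang \cite{Chen} found a mechanism specific to AdS. They applied a Gaussian boundary source for the scalar field to two hairy black holes with scalar charge $q=8$. With growing amplitude, the hair disappeared first and the electric charge afterwards. They concluded that a strong enough quench always ends in a Schwarzschild-AdS black hole. Related quenches of planar black holes had been simulated in \cite{Bhaseen}. These results are numerical, and they leave open how much charge survives and which property of the source controls it.

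Three lines of analytical work come close to these questions. First, asymptotic stability has been proved for Schwarzschild-AdS in spherical symmetry \cite{HS} and in toroidal symmetry \cite{DW}, for a small neutral scalar without a source. Second, a short weak source is known to produce a Vaidya geometry at leading order in a formal expansion \cite{BM}. This expansion was extended to a charged background with a neutral scalar in \cite{Caceres}, and the energy injected by abrupt quenches was studied in \cite{BMN}. Third, a constant source for a charged scalar is known to relax the charge in linear response \cite{JLLS,Donos,Ammon}, and the associated transport coefficients have been expressed through horizon data \cite{JLLS,Donos}. To our knowledge, there is no nonlinear theorem on the endpoint of a quenched hairy black hole.

In this work we prove such a theorem for the model of \cite{Chen}. To a source $j(t)$ we associate
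\begin{equation}\label{eq:def}
\rho(t)^3=\int_0^t|\partial_tj|^2dt',\qquad R=\rho(\infty),\qquad \delta=\frac1R\int_0^\infty|\partial_tj|\,dt,\qquad \sigma=\delta^2+R^{-2}.
\end{equation}
We treat sources for which $\sigma$ is small and $\rho^3$ reaches a quarter of its final value by the time $1/R$. Their amplitude and duration can be arbitrarily large, and the initial hair need not be small. We show that the hair is always removed and that, for real $j$, the final mass and charge are
\begin{equation}\label{eq:main}
M_f=M_i+\frac{R^3}{2}\big(1+O(\sigma)\big),\qquad
Q_f=Q_i\exp\left[-\big(\gamma q^2+O(\sigma)\big)\int_0^\infty\frac{j^2}{\rho}\,dt+O(\delta)\right],
\end{equation}
with $\gamma=2\Gamma(2/3)^4/\Gamma(1/3)^2\approx0.937$. This is Theorem \ref{th:main}. It establishes the discharge, with its rate, for some families of strong quenches, and it shows that other arbitrarily strong quenches keep the charge. Theorem \ref{th:control} shows that a complex pulse can prescribe the final mass and charge exactly. The proofs use $\partial_x(r\psi)$, with $x=1/r$, as the only evolved field. The idea of estimating such a field along null rays in Bondi coordinates is due to Christodoulou \cite{Christodoulou}; see \cite{CAN} for a positive cosmological constant.

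Section \ref{sec:Md} sets up the equations and the class of quenches. Section \ref{sec:St} derives two properties of the linear scalar operator. Section \ref{sec:Nl} applies them to the nonlinear evolution, and Section \ref{sec:Co} discusses the scope of the results. Local existence is treated in Appendix \ref{sec:Ip}.

\section{Model}\label{sec:Md}

As in \cite{Chen}, the AdS radius is $1$, the scalar has $m^2=-2$, and the Lagrangian density is
\begin{equation}
\mathcal L=\mathcal R+6-\frac14F_{\mu\nu}F^{\mu\nu}-D_\mu\psi\,\overline{D^\mu\psi}+2|\psi|^2,\qquad D_\mu=\nabla_\mu-iqA_\mu .
\end{equation}
We fix any $q\neq0$. In spherical symmetry we use an ingoing null time $t$ and the inverse areal radius $x=1/r$,
\begin{equation}
ds^2=\frac1{x^2}\left(-fN\,dt^2-2N\,dt\,dx+d\Omega_2^2\right),\qquad A_\mu dx^\mu=A\,dt,\qquad \psi=x\phi .
\end{equation}
At the boundary $x=0$ we impose $N=1$, $A=0$ and $\phi=j(t)$. The source $j$ is called $\psi_1$ in \cite{Chen}.

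Let $h=r^2f$ and $\cQ=r^2A'/N$, where a prime denotes $\partial_r$. The radial Einstein and Maxwell equations and the scalar equation are
\begin{equation}\label{eq:rform}
\begin{aligned}
N'&=\tfrac12rN|\psi'|^2, &\qquad (rh)'&=N\Big(1+3r^2+|\phi|^2-\frac{\cQ^2}{4r^2}\Big),\\
\cQ'&=2q\im(\bar\phi\phi'), & 2D_t\phi'+(h\phi')'&=\Big(\frac{h'}r-2N+iqA'\Big)\phi .
\end{aligned}
\end{equation}
To make them regular at the boundary, we introduce $p=\partial_x\phi$ and a renormalized mass function $\cM$,
\begin{equation}\label{eq:f}
\phi=j+\int_0^xp\,dx',\qquad f=N\left(1+\kappa x^2+\tfrac12x^2|\phi|^2-2\cM x^3\right).
\end{equation}
Here $\kappa=1$; the symbol is kept for a rescaling below. The radial equations become
\begin{subequations}\label{eq:radial}
\begin{align}
\partial_xN&=-\tfrac12xN|\phi+xp|^2,\qquad \partial_x\cQ=2q\im(\bar\phi p),\qquad \partial_xA=-N\cQ,\\
\partial_x\cM&=-\tfrac14|p|^2-\tfrac14\left(\kappa+\tfrac12|\phi|^2-2\cM x\right)|\phi+xp|^2-\tfrac18\cQ^2 .
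\end{align}
\end{subequations}
Their integration constants are the total charge $Q(t)=\cQ(t,0)$ and the energy $E(t)=\cM(t,0)$, which is the ADM mass when the source is off. The scalar equation becomes
\begin{equation}\label{eq:p}
\cP p=-Uj+iq\,(2Ap-N\cQ\phi),\qquad \cP u\equiv2\partial_tu-\partial_x(fu)+U\int_0^xu\,dx',
\end{equation}
where $U=(2f-x\partial_xf-2N)/x^2$. By the radial equations,
\begin{equation}\label{eq:U}
\begin{aligned}
U&=N\left(2\cM x+\tfrac12|\phi|^2-\tfrac14\cQ^2x^2\right),\\
\partial_xf&=N\left(2\kappa x+\tfrac12x|\phi|^2-6\cM x^2+\tfrac14\cQ^2x^3\right).
\end{aligned}
\end{equation}
For $\phi=0$ one recovers RN-AdS, with $N=1$, $A=-Qx$ and $f=1+x^2-2Ex^3+Q^2x^4/4$.

The \emph{initial data} at $t=0$ consist of a mass $M_i$, a charge $Q_i\ne0$ and a smooth complex function $p_i$ on some interval $[0,x_0]$. No smallness is assumed. Stationary charged hairy black holes of any size give such data, since for $p\propto e^{-i\omega t}$ the equations above are ordinary differential equations regular at $x=0$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $q$ and the initial data. In particular they are independent of the source and of time.

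A \emph{sudden quench} is a smooth function $j:[0,\infty)\to\mathbb C$ with $j(0)=0$ and $j(t)\to0$ as $t\to\infty$, such that the quantities \eqref{eq:def} are finite, $R>0$, and
\begin{equation}\label{eq:sudden}
\rho(1/R)^3\ge R^3/4 .
\end{equation}

It is convenient to measure everything in units of $R$. We use the time $s=Rt$ and replace $Rx$ by $x$. We divide $(\phi,j,A,\rho)$ by $R$, $(p,\cQ,Q,U)$ by $R^2$, and $(\cM,E)$ by $R^3$. Equations \eqref{eq:f}--\eqref{eq:U} keep their form, with $\partial_s$ in place of $\partial_t$ and with $\kappa=R^{-2}\le\sigma$. In these units
\begin{equation}\label{eq:scaled}
|j|\le\int_0^\infty|\partial_sj|\,ds=\delta,\qquad 0\le\rho\le1,\qquad \rho^3\ge\tfrac14\quad\text{for }s\ge1 .
\end{equation}
For $R\ge3/x_0$ the rescaled data are defined on $[0,3]$, and
\begin{equation}\label{eq:data}
p(0,x)=\kappa\,p_i(x/R),\qquad Q(0)=\kappa Q_i,\qquad E(0)=\kappa^{3/2}M_i .
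\end{equation}
We will solve the equations on the domain
\begin{equation}
\cD=\{s\ge0,\ 0\le x\le X(s)\},\qquad X(s)=\max(3-s,\,2).
\end{equation}
The estimates below are in rescaled units, with a dot for $d/ds$. The theorems and examples are stated in the original units.

\section{Stability}\label{sec:St}

In this section we study the linear operator $\cP$ when its coefficients are close to those of a planar Vaidya metric,
\begin{equation}
f_0=1-\rho(s)^3x^3,\qquad U_0=\rho(s)^3x .
\end{equation}
Subsection \ref{sec:Mp} gives a decay estimate that holds however fast $\rho$ varies. Subsection \ref{sec:Sr} gives the static solution that fixes the constant $\gamma$.

\subsection{Maximum principle}\label{sec:Mp}

Suppose that on $\cD$, up to some time,
\begin{equation}\label{eq:close}
|f-f_0|+|\partial_x(f-f_0)|+|U-U_0|\le\tfrac1{100}.
\end{equation}
The characteristics of $\cP$ are the outgoing light rays $dx/ds=-f/2$. By \eqref{eq:scaled} and \eqref{eq:close},
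\begin{equation}\label{eq:out}
f(s,0)>0,\qquad f<2,\qquad f(s,2)<0\quad\text{for }s\ge1 .
\end{equation}
Hence these rays leave $\cD$ through both $x=0$ and $x=X(s)$, and a ray followed backwards stays in $\cD$ until $s=0$. Geometrically, the inner boundary of $\cD$ is spacelike, and for $s\ge1$ it consists of trapped spheres. Nothing beyond it can send a signal to infinity.

We use the weighted norm
\begin{equation}
\|u\|(s)=\max_{0\le x\le X(s)}\frac{|u(s,x)|}{w(x)},\qquad w(x)=1-\frac x6\in[\tfrac12,1].
\end{equation}
The weight is chosen so that, for $0\le x\le3$,
\begin{equation}\label{eq:weight}
\partial_x(f_0w)+U_0\int_0^xw\,dx'=-\frac16-\rho^3x^2\left(2-\frac{7x}{12}\right)\le-\frac16 .
\end{equation}
With \eqref{eq:close} this gives $\partial_x(fw)+|U|\int_0^xw\,dx'\le-1/8$.

Let $u$ be a $C^1$ function, real or complex, and put $z=u/w$. Along a characteristic,
\begin{equation}
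2w\frac{dz}{ds}=\cP u+z\,\partial_x(fw)-U\int_0^xwz\,dx' .
\end{equation}
At a point where $|z|=\|u\|>0$ we therefore have $2\,d|z|/ds\le\|\cP u\|-\|u\|/8$. The function $\|u\|$ is locally Lipschitz in $s$, and it dominates $|z|$ on the backward characteristic through this point. So its derivative, where it exists, is at most $d|z|/ds$. Where $\|u\|=0$ the derivative vanishes if it exists. We have proved the following estimate.

\begin{lemma}\label{le:max}
If \eqref{eq:close} holds, then for almost every $s$
\begin{equation}
\frac{d}{ds}\|u\|\le-\frac1{16}\|u\|+\frac12\|\cP u\| .
\end{equation}
\end{lemma}

\subsection{Static response}\label{sec:Sr}

A static neutral scalar on the planar black hole obeys $\partial_\xi[(1-\xi^3)\partial_\xi\Phi]=\xi\Phi$, with $\xi=\rho x$. In the variable $\xi^3$ this is the hypergeometric equation with parameters $(\frac13,\frac13;\frac23)$. The solution that is regular at the horizon and has $\Phi(0)=1$ is, by Gauss's summation formula,
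\begin{equation}
\Phi(\xi)=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}\,{}_2F_1\!\left(\tfrac13,\tfrac13;1;1-\xi^3\right).
\end{equation}
It is smooth on $[0,\infty)$, because $\xi=0$ is an ordinary point of the original equation. We define
\begin{equation}
\gamma=2\Phi(1)^2=\frac{2\,\Gamma(2/3)^4}{\Gamma(1/3)^2}.
\end{equation}

For $s\ge1$ let $\Phi_\rho(x)=\Phi(\rho x)$, so that $\partial_x(f_0\partial_x\Phi_\rho)=U_0\Phi_\rho$. The zero of $f_0$ is at $x=1/\rho\le4^{1/3}<2$, which lies in $\cD$. Two integrations by parts give, for any $C^1$ function $u$,
\begin{equation}\label{eq:id1}
\int_0^{1/\rho}\Phi_\rho\left[\partial_x(f_0u)-U_0\int_0^xu\,dx'\right]dx=-u|_{x=0}.
\end{equation}
We will also use
\begin{equation}\label{eq:id2}
\int_0^{1/\rho}\Phi_\rho\,(2x\partial_x\Phi_\rho+\Phi_\rho)\,dx=\Big[x\Phi_\rho^2\Big]_0^{1/\rho}=\frac{\gamma}{2\rho}.
\end{equation}

\section{Nonlinear evolution}\label{sec:Nl}

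We now turn to the full system, which is closed in Subsection \ref{sec:WT}. Subsections \ref{sec:Sd} and \ref{sec:Di} estimate the scalar field and the charge under a bootstrap assumption. Subsection \ref{sec:De} removes that assumption and identifies the endpoint. The last two subsections apply the result to particular quenches. From here on $\sigma$ is taken small enough, depending only on $q$ and the initial data.

\subsection{Ward-Takahashi identity}\label{sec:WT}

The remaining Maxwell equation and the Einstein equation for the energy flux are
\begin{subequations}\label{eq:flux}
\begin{align}
\partial_s\cQ&=2q\im\left[\bar\phi\,(fp-D_s\phi)\right],\label{eq:fluxQ}\\
\partial_s\cM&=\frac{|D_s\phi|^2}{2N}-\frac12\re\left[\Big(\frac fN\,\bar p+\frac{f-N}{Nx}\,\bar\phi\Big)D_s\phi\right].\label{eq:fluxM}
\end{align}
\end{subequations}
At $x=0$ they reduce to the Ward-Takahashi identities
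\begin{equation}\label{eq:WT}
\dot Q=2q\im\left[\bar j\,\big(p(s,0)-\partial_sj\big)\right],\qquad
2\dot E=|\partial_sj|^2-\re\left[\bar p(s,0)\,\partial_sj\right].
\end{equation}
Equations \eqref{eq:f}--\eqref{eq:p} and \eqref{eq:WT} form a closed system for $(p,E,Q)$. Appendix \ref{sec:Ip} proves the following facts about it.

\begin{lemma}\label{le:local}
The system has a unique smooth solution on $\cD$ for a short time, and this solution satisfies all the field equations. If $\|p\|+|E|+|Q|$ is bounded and \eqref{eq:close} holds for $s<S<\infty$, then the solution extends beyond $s=S$. On compact time intervals, solutions with these bounds depend continuously, in the maximum norm, on $\kappa$, on the initial data and on $j\in C^1$.
\end{lemma}

\subsection{Decay of the scalar field}\label{sec:Sd}

Let $[0,S]$ be an interval on which the solution exists and satisfies
\begin{equation}\label{eq:boot}
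\|p\|+|2E-\rho^3|\le\sigma^{1/4},\qquad |Q|\le\sigma^{1/2}.
\end{equation}
By \eqref{eq:data}, both inequalities are strict at $s=0$.

Since $|j|\le\delta\le\sigma^{1/2}$, we have $\phi=O(\sigma^{1/4})$. Integrating \eqref{eq:radial} from the boundary shows that $N-1$, $\cQ$, $A$ and $\cM-E$ are $O(\sigma^{1/2})$. By \eqref{eq:f} and \eqref{eq:U}, the left side of \eqref{eq:close} is then $O(\sigma^{1/4})$, so Lemma \ref{le:max} applies. Equation \eqref{eq:p} gives $\|\cP p\|\le C|j|+C\sigma^{1/2}\|p\|$. We absorb the last term and integrate:
\begin{equation}\label{eq:pbound}
\|p\|\le C\kappa\,k+C\,k*|j|,\qquad k(s)=e^{-s/32},
\end{equation}
where $(k*g)(s)=\int_0^sk(s-s')g(s')ds'$. In particular,
\begin{equation}\label{eq:n}
n(s)\equiv|j|+\|p\|\le C(\delta+\kappa)\le C\sigma^{1/2}.
\end{equation}
The energy identity in \eqref{eq:WT} now yields
\begin{equation}\label{eq:Ebound}
|2E-2E(0)-\rho^3|\le C\delta(\delta+\kappa)\le C\sigma .
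\end{equation}
Together, \eqref{eq:n} and \eqref{eq:Ebound} improve the first inequality of \eqref{eq:boot}. Inserting them into \eqref{eq:radial} and \eqref{eq:U}, and using $Q^2\le\sigma$, we also obtain
\begin{equation}\label{eq:sharp}
|N-1|+|f-f_0|+|\partial_x(f-f_0)|+|U-U_0|\le C\sigma .
\end{equation}

\subsection{Discharge}\label{sec:Di}

In this subsection $j$ is real and \eqref{eq:boot} is still assumed. The source may act for an arbitrarily long time, so the errors have to be bounded relative to $Q$ and to
\begin{equation}
I(S)=\int_0^S\frac{j^2}{\rho}\,ds\ \ge\ \int_0^Sj^2ds .
\end{equation}
The integrand is set to zero where $\rho=0$. The integral $I$ is unchanged by the rescaling.

Call a function $g\ge0$ on $[0,S]$ \emph{controlled} if $g\le g_1+g_2$ with $\|g_1\|_{L^1}\le C$ and $\|g_2\|^2_{L^2}\le CI(S)$. The functions $k$ and $|j|$ are controlled. Sums preserve the property, and so does convolution with $k$, by Young's inequality. Thus $n$ is controlled by \eqref{eq:pbound}. Every controlled function satisfies
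\begin{equation}\label{eq:contr}
\int_0^S|j|\,g\,ds\le C\big(\delta+I(S)\big).
\end{equation}

\paragraph{The imaginary part.}
Write $p=p_1+ip_2$ and $\phi=\phi_1+i\phi_2$. Because $j$ is real, $\phi_2=\int_0^xp_2\,dx'$, and \eqref{eq:p} and \eqref{eq:WT} give
\begin{equation}\label{eq:p2}
\cP p_2=qZ,\qquad Z\equiv2Ap_1-N\cQ\phi_1,\qquad \dot Q=2qj\,p_2(s,0).
\end{equation}
Let $y=\|p_2\|/|Q|$. By \eqref{eq:data}, $y(0)\le y_0\equiv2\max|p_i|/|Q_i|$. Consider the maximal initial interval on which $Q\ne0$ and $y\le y_0+1$. There $\partial_x\cQ=2q(\phi_1p_2-\phi_2p_1)=O(ny|Q|)$, so \eqref{eq:sharp} implies
\begin{equation}\label{eq:QA}
N\cQ=Q\big(1+O(\sigma+ny)\big),\qquad A=-xQ\big(1+O(\sigma+ny)\big).
\end{equation}
It follows that $|Z|\le Cn|Q|$, and also
\begin{equation}\label{eq:crude}
|\dot Q|\le C|j||Q| .
\end{equation}
Lemma \ref{le:max} then gives $\dot y\le-y/16+Cn$, and hence
\begin{equation}
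y\le y_0k+C\,k*n\le y_0+C\sigma^{1/2}.
\end{equation}
So $y$ cannot reach $y_0+1$, and by \eqref{eq:crude} $Q$ cannot reach zero. The interval is therefore all of $[0,S]$, and $y$ is both bounded and controlled.

\paragraph{The real part.}
For $s\ge1$ we compare $p_1$ with the static response. Let $u=p_1-j\,\partial_x\Phi_\rho$, so that $\int_0^xu\,dx'=\phi_1-j\Phi_\rho$. The real part of \eqref{eq:p} and the equation for $\Phi_\rho$ give
\begin{equation}
\begin{aligned}
\cP u={}&j\left[\partial_x\big((f-f_0)\partial_x\Phi_\rho\big)-(U-U_0)\Phi_\rho\right]\\
&-2\partial_s(j\,\partial_x\Phi_\rho)-q\,(2Ap_2-N\cQ\phi_2).
\end{aligned}
\end{equation}
The first term is $O(\sigma|j|)$ by \eqref{eq:sharp}. The second is $O(|\partial_sj|+\delta\dot\rho)$, and its time integral is $O(\delta)$ because $\rho$ is nondecreasing and at most $1$. The third is $O(Q^2y)=O(\sigma y)$. Moreover $\|u\|(1)\le C\sigma^{1/2}$. By Lemma \ref{le:max}, $\|u\|$ is thus bounded by a function with integral $O(\sigma^{1/2})$ plus $\sigma$ times a controlled function. From \eqref{eq:contr},
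\begin{equation}\label{eq:ubound}
\int_1^S|j|\,\|u\|\,ds\le C\big(\delta+\sigma I(S)\big).
\end{equation}
Using \eqref{eq:QA} and $n^2\le C\sigma$, we can also write
\begin{equation}\label{eq:Z}
Z=-Qj\,(2x\partial_x\Phi_\rho+\Phi_\rho)+Q\,O\big(\|u\|+\sigma(n+y)\big).
\end{equation}

\paragraph{The modified charge.}
To eliminate the boundary value $p_2(s,0)$ from \eqref{eq:p2}, we define for $s\ge1$
\begin{equation}
G=\int_0^{1/\rho}\Phi_\rho\,p_2\,dx,\qquad \widehat Q=Q+4qjG=Q\big(1+O(|j|y)\big).
\end{equation}
Differentiating $G$ and using \eqref{eq:p2},
\begin{equation}
2\dot G=\int_0^{1/\rho}\Phi_\rho\big[\partial_x(fp_2)-U\phi_2+qZ\big]dx+O(\dot\rho\,\|p_2\|).
\end{equation}
Replacing $(f,U)$ by $(f_0,U_0)$ costs $O(\sigma\|p_2\|)$, as one sees by integrating the term with $f-f_0$ by parts. Then \eqref{eq:id1}, \eqref{eq:id2} and \eqref{eq:Z} give
\begin{equation}
2\dot G=-p_2(s,0)-\frac{\gamma q}{2\rho}\,jQ+Q\,O\big(\|u\|+\sigma(n+y)+\dot\rho\big).
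\end{equation}
The boundary value cancels in $d\widehat Q/ds=\dot Q+4qj\dot G+4qG\,\partial_sj$. We divide by $\widehat Q$ and note that replacing $Q/\widehat Q$ by $1$ in the leading term costs $O(|j|^3y)=O(\sigma|j|y)$. The result is
\begin{equation}\label{eq:rate}
\frac{d}{ds}\ln|\widehat Q|=-\gamma q^2\frac{j^2}{\rho}+O\Big(|j|\,\|u\|+\sigma|j|(n+y)+\delta\dot\rho+|\partial_sj|\Big).
\end{equation}
By \eqref{eq:scaled}, \eqref{eq:contr} and \eqref{eq:ubound}, the error integrates over $[1,S]$ to $O(\delta+\sigma I(S))$. Also $\ln(\widehat Q/Q)=O(\delta)$.

It remains to treat $s\le1$. There $\ln|Q|$ changes by $O(\delta)$, according to \eqref{eq:crude}. The Cauchy-Schwarz inequality gives $j^2\le s\rho^3\le\rho^3$, so $j^2/\rho\le|j|^{4/3}$ and
\begin{equation}\label{eq:early}
I(1)\le\delta^{4/3}.
\end{equation}
Combining the two time ranges, we obtain
\begin{equation}\label{eq:law}
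\left|\ln\frac{Q(S)}{Q(0)}+\gamma q^2I(S)\right|\le C\big(\delta+\sigma I(S)\big).
\end{equation}

The leading term of \eqref{eq:rate} has a simple meaning. At the horizon $f=0$, and for a slowly varying field \eqref{eq:fluxQ} reduces to $\partial_s\cQ\simeq2q^2A|\phi|^2$. The source holds the field at $\phi\simeq j\Phi(1)$, while $A\simeq-Q/\rho$. The sourced scalar thus acts as a conductor between the horizon and the boundary, and the black hole discharges through it at the rate $\gamma q^2j^2/\rho$.

\subsection{Descalarization}\label{sec:De}

We can now improve the second inequality of \eqref{eq:boot} in two cases. If $j$ is real and $C\sigma\le\gamma q^2/2$, then \eqref{eq:law} gives $|Q|\le2|Q(0)|\le C\sigma$. If $j$ is complex but vanishes for $s\ge1$, then \eqref{eq:WT} and \eqref{eq:n} give directly $|Q|\le C\kappa+C\delta(\delta+\kappa)\le C\sigma$. In either case both inequalities of \eqref{eq:boot} are strictly improved. By continuity and Lemma \ref{le:local}, the solution exists on all of $\cD$ and the estimates hold for all times.

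Since $j\to0$, \eqref{eq:pbound} gives $\|p\|\to0$. The energy converges because $\dot E$ is integrable. In the complex case the charge is constant for $s\ge1$. In the real case with $I(\infty)<\infty$, the bound $|\dot Q|\le C|j|y|Q|$ and \eqref{eq:contr} show that $Q$ converges, and the limit is nonzero by \eqref{eq:law}. If $I(\infty)=\infty$, then \eqref{eq:law} gives $Q\to0$. By \eqref{eq:scaled} and \eqref{eq:early}, $I(\infty)$ is finite exactly when $j$ is square integrable.

The radial equations now show that $N$, $f$ and $A$ converge to their RN-AdS values, and \eqref{eq:sharp} places the horizon at $x=1+O(\sigma)$. Returning to the original units, we have proved our main result.

\begin{theorem}\label{th:main}
Fix $q\ne0$ and initial data $(M_i,Q_i,p_i)$ with $Q_i\neq0$. There are constants $\sigma_0>0$ and $C$ with the following property. Let $j$ be a sudden quench with $\sigma\le\sigma_0$ that either is real or vanishes for $t\ge1/R$.
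\begin{enumerate}
\item[(i)] A unique smooth solution exists for all $t\ge0$ in the region $r\ge R/X(Rt)$. The inner boundary of this region is spacelike, and the spheres $r=R/2$ are trapped for $t\ge1/R$. Throughout the region,
\begin{equation}
r\,|r\psi-j(t)|\le Ce^{-Rt/32}+CR^2\int_0^te^{-R(t-t')/32}|j(t')|\,dt'.
\end{equation}
\item[(ii)] As $t\to\infty$, the fields $\phi$, $N$, $f$ and $A$ converge uniformly on $r\ge R/2$ to those of an RN-AdS black hole, with horizon radius $R(1+O(\sigma))$ and mass $M_f=M_i+\frac12R^3(1+O(\sigma))$. If $j$ has compact support, the convergence is exponential.
\item[(iii)] If $j$ is real, then $Q(t)$ keeps its sign, and for all $t\ge0$
\begin{equation}
\left|\ln\frac{Q(t)}{Q_i}+\gamma q^2\int_0^t\frac{j^2}{\rho}\,dt'\right|\le C\delta+C\sigma\int_0^t\frac{j^2}{\rho}\,dt' .
\end{equation}
The final black hole is Schwarzschild-AdS if and only if $\int_0^\infty j^2dt=\infty$.
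\end{enumerate}
\end{theorem}

\subsection{Dependence on the quench strength}\label{sec:Qs}

We first apply the theorem to rectangular waves, which are among the profiles mentioned in \cite{Chen}. Let $\chi$ be a smooth nondecreasing step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $a=\int(d\chi/dt)^2dt$. In this subsection the constants may also depend on the fixed profiles. Take
\begin{equation}\label{eq:rect}
j=H\left[\chi\Big(\frac t\varepsilon\Big)-\chi\Big(\frac{t-T}\varepsilon\Big)\right],\qquad T\ge\varepsilon .
\end{equation}
Then $R^3=2aH^2/\varepsilon$, $\delta^3=4H\varepsilon/a$ and $(\varepsilon R)^3=2a(H\varepsilon)^2$. If $H\varepsilon$ is small, the first edge ends before $t=1/R$ and supplies half of $R^3$, so \eqref{eq:sudden} holds. If $H$ is also large, then $\sigma\le\sigma_0$.

On the plateau $\rho^3=aH^2/\varepsilon$. The first edge contributes at most $\delta^{4/3}$ to $I$ by \eqref{eq:early}, and the second contributes $O(\delta^4)$. Therefore
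\begin{equation}\label{eq:rectlaw}
\ln\frac{Q_f}{Q_i}=-\big(\gamma q^2+O(\sigma)\big)\,T\Big(\frac{H^4\varepsilon}{a}\Big)^{1/3}+O(\delta).
\end{equation}
This gives the following classification of the strong quench limit.

\begin{corollary}\label{co:rect}
Fix $T>0$ and put $b=\gamma q^2Ta^{-1/3}$. For the quench \eqref{eq:rect} with rise time $\varepsilon=H^{-\alpha}$, $\alpha>1$, the hair is removed for all large $H$, and as $H\to\infty$
\begin{equation}
\frac{Q_f}{Q_i}=
\begin{cases}
\exp\left[-(b+o(1))H^{(4-\alpha)/3}\right], & 1<\alpha<4,\\
e^{-b}+o(1), & \alpha=4,\\
1+o(1), & \alpha>4 .
\end{cases}
\end{equation}
If $\varepsilon=\varepsilon_0/H$ with $\varepsilon_0$ fixed and small, then the hair is removed and $e^{-c_1H}\le Q_f/Q_i\le e^{-c_2H}$ for large $H$, with constants $c_1,c_2>0$.
\end{corollary}

The same classification holds for $j=H\chi(t/\varepsilon)g(t)$, where $g$ is a fixed smooth real profile with $g(0)\neq0$ that decays exponentially together with its derivative. In this case $\delta=O((H\varepsilon)^{1/3})$, and $\rho^3=aH^2g(0)^2\varepsilon^{-1}(1+O(\varepsilon))$ for $t\ge\varepsilon$. One only has to replace $T$ by $|g(0)|^{-2/3}\int_0^\infty g^2dt$. This includes the Gaussian of \cite{Chen} when it is switched on sharply at $t=0$, although at parameters far from those simulated there.

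Next consider a single bump $j=Hg(t/\tau)$, with $g\not\equiv0$ real, smooth and supported in $(0,1)$. Here $R^3\propto H^2/\tau$, $\delta^3\propto H\tau$ and $(\tau R)^3\propto(H\tau)^2$. If $H\tau$ is small and $H^2/\tau$ is large, the hair is removed and
\begin{equation}
Q_f=Q_i\left[1+O\big((H\tau)^{1/3}\big)\right].
\end{equation}
Both conditions can be met for any $H>0$. An arbitrarily small amplitude can therefore remove the hair, and an arbitrarily large one can leave the charge almost unchanged.

Finally, add to this bump the tail $\chi(t)(1+t)^{-1/2}$. The derivative of the tail lies in $L^1\cap L^2$, so for fixed $H$ and small $\tau$ the hypotheses still hold. Now $\int j^2dt=\infty$, and the endpoint is exactly Schwarzschild-AdS.

\subsection{Prescribed final state}\label{sec:Pf}

By Theorem \ref{th:main}, a real quench of finite duration in our class never removes all the charge. A rotating phase changes this, through the term $\im(\bar j\,\partial_sj)$ in \eqref{eq:WT}.

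Choose real smooth functions $h_1,h_2$ supported in $(0,1)$ with
\begin{equation}
\int\dot h_1^2\,ds=\int\dot h_2^2\,ds=1,\qquad \beta\equiv\int(h_1\dot h_2-h_2\dot h_1)\,ds\ne0 .
\end{equation}
For example, $h_2$ can be a multiple of $\dot h_1$. For $0<\eta<1$, $R>0$ and $\theta\in[-1,1]$, consider in the original units
\begin{equation}
j(t)=\frac{\eta R}{\sqrt{1+\theta^2}}\,(h_1+i\theta h_2)\Big(\frac{Rt}{\eta^2}\Big).
\end{equation}
This source has $\int|\partial_tj|^2dt=R^3$ and $\delta\le\eta$, and it vanishes for $t\ge\eta^2/R$. Theorem \ref{th:main} applies for small $\eta$ and large $R$. In rescaled units the pulse lasts for a time $\eta^2$ and $\|p\|\le C(\eta+\kappa)$. Integrating \eqref{eq:WT} therefore gives
\begin{equation}\label{eq:map}
\frac{2M_f}{R^3}=1+O(\eta^2+R^{-2}),\qquad
\frac{Q_f}{R^2}=-\frac{2q\beta\eta^2\theta}{1+\theta^2}+O(\eta^4+R^{-2}).
\end{equation}
Both $M_f$ and $Q_f$ are attained at $s=1$, so by Lemma \ref{le:local} they are continuous in $(R,\theta)$.

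Fix $\eta$ so small that two properties hold for all large $R$. First, $R^3/4\le M_f\le R^3$. Second, at $\theta=\pm1$ the charge $Q_f$ has the sign of $\mp q\beta$ and $|Q_f|\ge|q\beta|\eta^2R^2/2$. Put $c=|q\beta|\eta^2/8$.

Given a large $M$ and a charge with $|Q|\le cM^{2/3}$, let $R_*=(2M)^{1/3}$ and consider the rectangle $R_*/2\le R\le2R_*$, $|\theta|\le1$. The function $M_f-M$ has opposite signs on the two sides of constant $R$. The function $Q_f-Q$ has opposite signs on the two sides of constant $\theta$. By the Poincar\'e-Miranda theorem, two continuous functions with these properties have a common zero in the rectangle. We have proved the following.

\begin{theorem}\label{th:control}
Fix $q\neq0$ and initial data with $Q_i\ne0$. There are constants $c>0$ and $M_0$ such that, for every $M\ge M_0$ and $|Q|\le cM^{2/3}$, some smooth compactly supported source drives the solution exponentially fast to the RN-AdS black hole with mass exactly $M$ and charge exactly $Q$. In particular, every Schwarzschild-AdS black hole with $M\ge M_0$ is reached.
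\end{theorem}

The exponent $2/3$ cannot be increased. Any RN-AdS black hole has $Q^2\le4r_+^2(1+3r_+^2)$ and $r_+^3\le2M$, so $|Q|=O(M^{2/3})$ at large mass.

\section{Conclusion}\label{sec:Co}

We have proved that sudden energetic quenches descalarize a charged hairy AdS black hole in the full spherically symmetric theory, for any $q\ne0$ and any amount of initial hair. The loss of hair and the loss of charge turn out to have different causes.

The hair is removed by the injected energy, which creates a large horizon. Outside that horizon the scalar operator obeys the maximum principle of Lemma \ref{le:max}. The charge leaks through the scalar field that the source maintains at the horizon, and the loss is governed by $q^2\int j^2\rho^{-1}dt$. The approach to Schwarzschild-AdS reported in \cite{Chen} holds, within our class, precisely for those families of real quenches along which this integral diverges. A sharper switch-on creates a larger horizon and slows the leak, which is why a large amplitude is not sufficient. With a complex source, the final mass and charge can be prescribed exactly.

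Our estimates need $\sigma$ to be small, and we have not evaluated $\sigma_0$. They do not cover the parameter values simulated in \cite{Chen}, where hair can survive and the charge can change sign. Nor do they cover a fixed smooth profile whose amplitude alone tends to infinity, for which $\delta$ grows like $H^{1/3}$. That limit would require control of the strongly deformed black hole that exists while the source is on, and it remains open.

\appendix
\section{Integration procedure}\label{sec:Ip}

Here we prove Lemma \ref{le:local}, using the nested structure that also underlies characteristic numerical schemes \cite{CY}.

Given $(p,E,Q,j)$ on one slice, we obtain $\phi$, $N$, $\cQ$, $A$ and $\cM$ in this order from \eqref{eq:f} and \eqref{eq:radial}. Each step is a quadrature or a linear ordinary differential equation, regular at $x=0$. By \eqref{eq:f} and \eqref{eq:U}, the coefficients $f$, $\partial_xf$ and $U$ are polynomials in $x$ and these fields. Hence, for every $l\ge0$, the map from $p\in C^l$ and $(E,Q,j,\kappa)$ to all of these functions in $C^{l+1}$ is bounded and Lipschitz on bounded sets.

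Equation \eqref{eq:p} has the form
\begin{equation}\label{eq:transport}
2\partial_sp-f\partial_xp=(\partial_xf+2iqA)\,p-(U+iqN\cQ)\,\phi .
\end{equation}
We iterate by computing the radial fields from the previous iterate, solving the resulting linear transport equation along its characteristics, and integrating \eqref{eq:WT}. The strict inequalities \eqref{eq:out} persist for a short time. All backward characteristics therefore reach the initial slice, and no boundary condition for $p$ is needed. On a short interval the iterates are bounded in $C^1$. The difference of two successive iterates solves a transport equation whose source is bounded by the $C^0$ norm of the previous difference. So the iteration contracts in $C^0$. The same difference estimate, with Gr\"onwall's inequality, gives uniqueness and continuous dependence.

Differentiating \eqref{eq:transport} $l\ge1$ times in $x$ gives a linear transport equation for $\partial_x^lp$. Its coefficients and source are bounded in terms of $E$, $Q$, $j$ and the $C^{l-1}$ norm of $p$. By induction, all $x$-derivatives stay bounded on any finite interval on which $\|p\|+|E|+|Q|$ is bounded and \eqref{eq:out} holds. This applies to the iterates as well as to the solution, and time derivatives then follow from the equations. The solution is thus smooth. Under the hypotheses of the lemma it extends smoothly to $s=S$, where \eqref{eq:close} still implies \eqref{eq:out}, and the construction can be restarted.

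It remains to recover the field equations that were not imposed. We use the original coordinates $(t,r)$. Let $\mathcal C^\mu$ and $\mathcal E_{\mu\nu}$ be the differences between the two sides of the Maxwell and Einstein equations. The radial equations in \eqref{eq:rform} state that $\mathcal C^t=\mathcal E_{rr}=\mathcal E_{tr}=0$.

The scalar equation implies $\nabla_\mu\mathcal C^\mu=0$, so $Nr^2\mathcal C^r$ is independent of $r$. This quantity is the difference between the two sides of \eqref{eq:fluxQ}. It vanishes at the boundary by \eqref{eq:WT}, and hence everywhere.

The matter equations and the Bianchi identity now give $\nabla_\mu\mathcal E^\mu{}_\nu=0$. The $r$ component forces the angular components of $\mathcal E$ to vanish. The $t$ component then says that $Nr^2\mathcal E^r{}_t$ is independent of $r$. This quantity is $2N$ times the difference between the two sides of \eqref{eq:fluxM}, so it also vanishes by \eqref{eq:WT}. All the field equations therefore hold.

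\end{document}
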